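\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\kk{\Bbbk}
\def\mm{\mathfrak m}
\def\pp{\mathfrak p}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Dimensions of $(\Z_2)^r$-manifolds and syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
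\subjclass[2020]{Primary 57R91; secondary 13D02, 55N91, 57S25}

\begin{abstract}
We determine, for all $k\ge1$, the pairs $(n,r)$ such that $(\Z_2)^r$ acts smoothly and effectively on a closed connected $n$-manifold whose equivariant cohomology is a $k$-th but not a $(k+1)$-th syzygy. The condition is $2k<r<n$, and the fixed point set can always be taken finite. So the order $k$ first occurs in dimension $2k+2$, whereas the examples of V.~Puppe have dimension at least $4k$. We also solve the problem for tori and for $p$-tori with $p$ odd, with and without the requirement of isolated fixed points. The three answers are different.
\end{abstract}

\maketitle

\section{Introduction}

In the papers \cite{AFP1} and \cite{AFP2}, Allday, Franz and Puppe developed a theory of syzygies in the equivariant cohomology of a torus $G=(S^1)^r$ and of a $p$-torus $G=(\Z_p)^r$. We take coefficients in $\Q$ and in $\F_p$, respectively. By a \emph{$G$-manifold} we mean a closed connected smooth manifold with a smooth effective $G$-action, which is assumed orientable unless $G$ is a $2$-torus. A module has \emph{syzygy order $k$} if it is a $k$-th but not a $(k+1)$-th syzygy. For $k\ge1$ such a module is torsion-free and not free. The papers mentioned contain the following restriction (see \cite[Cor.~1.4]{AFP1} for tori).

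\begin{theorem}[Allday--Franz--Puppe]\label{AFP}
If the equivariant cohomology of a $G$-manifold has syzygy order $k$, then $2k<r$.
\end{theorem}

Examples of order $1$ were found by Franz and Puppe \cite{FP}. That every $k<r/2$ occurs was shown for tori by Franz \cite{F1}, by means of the big polygon spaces, and for $2$-tori by Puppe \cite[Thm.~1.2]{P}, by means of their real versions. Franz and Huang \cite{FH} then computed the syzygy order of all big polygon spaces. Those of order $k$ have dimension at least $6k+1$ in the complex and $4k$ in the real case. In the other direction, Franz proved for tori that no order $k\ge1$ occurs in dimension $2r$, see \cite[Cor.~1.4]{F2}.

In this note we find all dimensions in which a given rank and a given order occur.

\begin{theorem}\label{main}
Let $k\ge1$. There is an $n$-dimensional $(\Z_2)^r$-manifold whose equivariant cohomology has syzygy order $k$ if and only if
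\[ 2k<r<n. \]
In this case there is an orientable example, and also an example with finitely many fixed points.
\end{theorem}

\begin{theorem}\label{main2}
Let $k\ge1$.
\begin{enumerate}
\item Let $G=(S^1)^r$. There is an $n$-dimensional $G$-manifold whose equivariant cohomology has syzygy order $k$ if and only if $r\ge 2k+1$ and $n\ge 2r+1$. There is one with finitely many fixed points if and only if, in addition, $n$ is even and $r\ge 2k+2$.
\item Let $G=(\Z_p)^r$, where $p$ is an odd prime. There is an $n$-dimensional $G$-manifold whose equivariant cohomology has syzygy order $k$ if and only if $r\ge 2k+1$ and $n\ge 2r$. There is one with finitely many fixed points if and only if, in addition, $n$ is even.
\end{enumerate}
\end{theorem}

\begin{corollary}
The least dimension in which the syzygy order $k\ge1$ occurs is $2k+2$ for $2$-tori, $4k+2$ for $p$-tori with $p$ odd, and $4k+3$ for tori.
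\end{corollary}

The main point is existence, and for this we do not use polygon spaces. The orbit spaces of our basic examples are thickenings of the $1$-skeleton of a cubical decomposition of $S^{k+1}\times S^{r-k}$. The cohomology of this product cannot be seen in any single face of the orbit space, but it governs the depth of the equivariant cohomology (Theorem~\ref{order}). A fibre sum makes the fixed points isolated (Proposition~\ref{isolated}), and for odd $p$ a branched covering saves one more dimension (Theorem~\ref{odd}). The necessary conditions are proved in Section~2.

We use \cite{AP} as a general reference for equivariant cohomology, and \cite{BH} for depth, local cohomology and Stanley--Reisner rings.

\section{Basic notions and general results}

We write $\kk$ for the coefficient field. Put $\delta=1$ if $G$ is a $2$-torus and $\delta=2$ otherwise. Let $R=\kk[t_1,\dots,t_r]\subset H^*(BG)$ be the polynomial ring generated by the Euler classes of the coordinate characters. These have degree $\delta$, and $R=H^*(BG)$ except for $p$-tori with $p$ odd. As in \cite{AFP2}, syzygies are taken over $R$ in that case too. The maximal graded ideal of $R$ is denoted by $\mm$.

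A finitely generated graded $R$-module $M$ is a \emph{$k$-th syzygy} if it fits into an exact sequence $0\to M\to F^1\to\dots\to F^k$ in which the $F^i$ are finitely generated and free. Equivalently,
\begin{equation}\label{depth}
\depth M_\pp\ge\min(k,\dim R_\pp)\quad\text{for all prime ideals $\pp$.}
\end{equation}
For $k\ge2$ it is also equivalent that $M$ is reflexive and $\Ext^i_R(\Hom_R(M,R),R)=0$ for $1\le i\le k-2$; see \cite[Sec.~16.E]{BV}. By \eqref{depth}, free summands do not affect the syzygy order. Moreover, if $M_\pp$ is free for all $\pp\ne\mm$ and $\depth M=k<r$, then $M$ has syzygy order $k$.

Let $X$ be an $n$-dimensional $G$-manifold and $M=H^*_G(X)$. Put $T=(S^1)^r\supset G$ and $S=H^*(BT;\kk)$. So $S=\kk[t_1^2,\dots,t_r^2]$ for $2$-tori, and $S=R$ otherwise. A $k$-th syzygy over $R$ is one over $S$, and depth, freeness and the local cohomology $H^*_\mm(M)$ are the same over both rings. We have $M=H^*_T(T\times_GX)$, and $T\times_GX$ is a closed $\kk$-orientable manifold of dimension $\tilde n=n+r-\dim G$. The universal coefficient theorem and equivariant Poincar\'e duality (\cite[Props.~3.5 and 3.7]{AFP1}, and \cite{AFP2} in positive characteristic) give a spectral sequence of $S$-modules
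\begin{equation}\label{ss}
E_2^{i,q}=\Ext_S^i(M,S)^q\ \Longrightarrow\ M^{i+q+\tilde n},
\qquad d_s\colon E_s^{i,q}\to E_s^{i+s,\,q-s+1}.
\end{equation}
The columns with $i>0$ are torsion modules. Hence, if $M$ is torsion-free, then $E_\infty^i=0$ for $i>0$, and the edge map identifies $M$ with $E^0_\infty\subset M^\vee:=\Hom_S(M,S)$.

The following proposition refines Theorem~\ref{AFP}.

\begin{proposition}\label{rank}
Let $X$ be a $G$-manifold such that $M=H^*_G(X)$ has syzygy order $k\ge1$. Then $r\ge2k+1$. If $G$ is a torus and $X^G$ is finite, then $r\ge 2k+2$.
\end{proposition}

\begin{proof}
We claim that no non-zero differential in \eqref{ss} starts in a column $i<k-1$. For $k=1$ there is nothing to prove. For $k\ge2$ the edge map $M\to M^\vee$ is a map of reflexive modules. It is bijective at all primes of height at most $1$, since the columns $i>0$ vanish there. So it is bijective. Thus the differentials vanish on the column $0$, and $E_2^i\cong\Ext^i_S(M^\vee,S)=0$ for $1\le i\le k-2$.

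The homological dimension $h=\hdim_SM$ satisfies $1\le h\le r-k$, and $E_2^h$ is the last non-zero column. As $E^h_\infty=0$, some non-zero $d_s$ with $s\ge2$ ends there. Hence $k-1+s\le h\le r-k$, that is, $r\ge 2k-1+s$. If $G$ is a torus and $X^G$ is finite, then $M\subset H^*_G(X^G)$ lies in even degrees. Then $E_2^{i,q}=0$ for odd $q$, which forces $s$ to be odd, so $s\ge3$.
\end{proof}

For tori the next result is due to Franz \cite[Cor.~1.4]{F2}, who derives it from his quotient criterion; that criterion was carried over to $2$-tori by Chaves \cite{C}. We give a proof that covers both groups and needs no assumption on the isotropy groups. It combines the face ring of Masuda and Panov \cite{MP} with a purity argument in the manner of Hochster and Roberts \cite{HR}.

\begin{proposition}\label{lowdim}
Let $G$ be a torus or a $2$-torus, and let $X$ be a $G$-manifold of dimension $\delta r$. If $M=H^*_G(X)$ is torsion-free, then it is free.
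\end{proposition}

\begin{proof}
We use induction on $r$ and may assume $r\ge2$. If $G$ is a torus, `subgroup' means `subtorus'. The components of the sets $X^K$, where $K\subset G$ is a subgroup, will be called faces, and those of codimension $\delta$ facets. They are $\kk$-orientable.

Step 1: \emph{$M_\pp$ is free for $\pp\ne\mm$.}
The equivariant Euler class of the normal bundle of $X^K$ restricts at each point to a non-zero element of $H^*(BK)$. It is therefore not a zero divisor in $H_G^*(X^K)\cong H^*(BK)\otimes H^*_{G/K}(X^K)$. So the Gysin map embeds $H^*_G(X^K)$ into $M$, and $H^*_G(X^K)$ is torsion-free. By the localization theorem every face $Z$ contains a fixed point $v$, and in particular is $G$-invariant.

The representation $T_vX$ is faithful, so it has $r$ weights, which form a basis of $H^\delta(BG)$. Hence $v$ is isolated, and the faces through $v$ correspond to the sums of weight spaces. It follows that $\dim Z=\delta r'$, where $r'$ is the rank of the quotient of $G$ acting effectively on $Z$. By induction $H^*_G(Z)$ is free for $Z\neq X$. The linear forms in a prime $\pp\ne\mm$ define a subgroup $K\ne1$, and $M_\pp\cong H^*_G(X^K)_\pp$ by the localization theorem. This proves Step~1. Consequently $H^i_\mm(M)$ has finite length for $i<r$.

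Step 2: \emph{$H^i_\mm(M)$ lies in degree $0$ for $i<r$.}
Let $\tau_Z\in M$ be the Thom class of the face $Z$. The normal bundle of $Z$ is the sum of those of the facets $H\supset Z$, and we orient it accordingly. For $x\in M$ and $v\in X^G$, the restriction $x|_v$ is a unique polynomial $P_v(x)$ in the weights $z_H=\tau_H|_v$, $H\ni v$. This gives an embedding of algebras
\[ M\longrightarrow\bigoplus_{v\in X^G}\kk[z_H: H\ni v]. \]
For a face $Z$ and a monomial $\mu=\prod_{H\supset Z}z_H^{\mu_H}$ with all $\mu_H\ge1$ put
$x(Z,\mu)=\tau_Z\prod_{H\supset Z}\tau_H^{\mu_H-1}$.
Its component at $v$ is $\mu$ if $v\in Z$, and $0$ otherwise.

Let $G_Z$ be the largest subgroup fixing $Z$. Restriction to a point of $Z$ gives a map $M\to H^*(BG_Z)$ that does not depend on the point. It sends the $\tau_H$ with $H\supset Z$ to algebraically independent elements and the other $\tau_H$ to $0$. So for every $x\in M$ the coefficient of $\mu$ in $P_v(x)$ is the same for all $v\in Z^G$. Since each monomial at $v$ belongs to exactly one face through $v$, the $x(Z,\mu)$ form a $\kk$-basis of $M$.

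In particular $M$ is multigraded by the exponents of the $z_H$. The substitution $z_H\mapsto z_H^2$ defines an injective algebra endomorphism $\psi$ of $M$, which maps $x(Z,\mu)$ to $x(Z,\mu^2)$. Its image is the part of $M$ in which all exponents are even, and hence is a direct summand of $M$ as a $\psi(M)$-module. Since the $\tau_H$ span $M^\delta$, the algebra $M$ is finite over $\psi(M)$. Therefore $\psi$ induces injections $H^i_\mm(M)^j\to H^i_\mm(M)^{2j}$. For $i<r$, finite length now implies that only $j=0$ occurs.

Step 3. In \eqref{ss} we have $\tilde n=2r$. By local duality and Step~2, the columns $i>0$ have finite length and are concentrated in $q=-2r$. So the cokernel of the edge map $M\to M^\vee$ has finite length. As $\depth M^\vee\ge2$, this cokernel is $H^1_\mm(M)$ with degrees lowered by $2r$. Thus all non-zero differentials start and end in $q=-2r$. But $d_s$ changes $q$, so there are none. We conclude that $\Ext^i_S(M,S)=E^i_\infty=0$ for $i>0$, and $M$ is free.
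\end{proof}

Our calculations rest on the following variant of a theorem of Davis and Januszkiewicz \cite{DJ}; compare the topological face ring of Yu \cite{Y}. Let either $\K=\R$, $G=(\Z_2)^r$ and $\kk=\F_2$, or $\K=\C$, $G=(S^1)^r$ and $\kk$ any field. We write $V=\K^r$ for the standard representation of $G$.

\begin{lemma}\label{borel}
Let $Q$ be a compact semialgebraic set, and let $f_1,\dots,f_r$ be polynomials that are non-negative on $Q$. Put $F_I=\{w\in Q;\ f_i(w)=0\text{ for }i\in I\}$ and
$X=\{(w,y)\in Q\times V;\ |y_i|^2=f_i(w)\text{ for all }i\}$.
Then there is an isomorphism of $R$-modules
\begin{equation}\label{HG}
H^*_G(X)\cong\bigoplus_{\alpha\in\N^r}H^*(F_{\supp\alpha})\,t^\alpha ,
\end{equation}
where $t_i$ acts on the right by raising $\alpha_i$ and restricting to $F_{\supp\alpha\cup\{i\}}$. It is compatible with restriction to closed semialgebraic subsets of $Q$.
\end{lemma}

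\begin{proof}
Take $EG=(S^\infty)^r$ and $BG=(\K P^\infty)^r$, with a base point $e\in S^\infty$. Let $G_I\subset G$ and $B_I\subset BG$ be the products of the factors indexed by $I$, and put $Y=\bigcup_IF_I\times B_I\subset Q\times BG$. Map $Y$ to the Borel construction $X_G$ by
\[ (w,[v])\longmapsto\bigl[v,(w,\sqrt{f_1(w)},\dots,\sqrt{f_r(w)})\bigr], \]
choosing $v_i=e$ whenever $f_i(w)\ne0$. This is a map over $Q\times BG$. Triangulate $Q$ so that the $F_I$ are subcomplexes. Over an open simplex on which exactly the $f_i$ with $i\in I$ vanish, our map is the product of the identity and the homotopy equivalence $B_I\to EG/G_I$. Induction over the skeleta gives $H^*_G(X)\cong H^*(Y)$.

The cellular differential of $\K P^\infty$ vanishes over $\kk$. So the cellular cochain complex of $Y$ is $\bigoplus_\alpha C^*(F_{\supp\alpha})t^\alpha$. The module structure is induced by the map $Y\to Y\times BG$ coming from the diagonal of $BG$. Deform the diagonal of each factor $\K P^\infty$ into a cellular map, keeping the base point fixed. This deforms $Y\to Y\times BG$ into a cellular map, and on cochains the latter gives the stated action.
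\end{proof}

\section{The manifolds}

Let $a,b\ge1$, $m=a+b$ and $1\le d<m$. Choose disjoint index sets $A$ and $B$ with $a+1$ and $b+1$ elements. For $w\in\R^{A\cup B}$ and $J\subset A\cup B$ put $s_J(w)=\sum_{l\in J}w_l^2$. The equations $s_A=s_B=1$ define $W=S^a\times S^b$. We set
\[ \eps_j=3^{\,j-m-3},\qquad f_j=\prod_{|J|=j}(s_J-\eps_j), \]
so that $\eps_j\le1/3$ for $j\le m+2$, and
\begin{align}
Q_d&=\{w\in W;\ s_J(w)\ge\eps_{|J|}\text{ whenever }|J|>d\},\\
X_d&=\{(w,y_{d+1},\dots,y_m)\in Q_d\times\K^{m-d};\ |y_j|^2=f_j(w)\text{ for }d<j\le m\}.
\end{align}
The group $G$ of Lemma~\ref{borel}, of rank $r=m-d$, acts on the coordinates $y_j$. From now on its factors and the variables of $R$ are numbered by $d+1,\dots,m$. A set $J$ is called \emph{tight} at $w\in Q_d$ if $|J|>d$ and $s_J(w)=\eps_{|J|}$.

\begin{lemma}\label{smooth}\leavevmode
\begin{enumerate}
\item The tight sets at $w\in Q_d$ form a chain. A tight set $J$ contains neither $A$ nor $B$, and $w_l\neq0$ for $l\notin J$.
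\item $X_d$ is a closed orientable smooth manifold of dimension $\delta r+d$.
\item For $i\ne l$ the map $(w_i,w_l)\colon X_2\to\R^2$ is a submersion at all points with $w_i^2+w_l^2\le\eps_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1): Incomparable tight sets $J$ and $J'$ would give $s_{J\cup J'}(w)\le\eps_{|J|}+\eps_{|J'|}<\eps_{|J\cup J'|}$, contrary to $w\in Q_d$. The other claims follow from $\eps_{|J|}<1$ and $w_l^2\ge\eps_{|J|+1}-\eps_{|J|}$. In particular a tight set has at most $m$ elements.

Part (2): By (1), at most one factor of each $f_j$ vanishes at $w\in Q_d$. So near $w$ the set $Q_d\subset W$ is given by the inequalities $f_j\ge0$, $d<j\le m$. Hence $X_d$ is open and closed in the set defined by $s_A=s_B=1$ and $|y_j|^2=f_j(w)$, and it suffices to show that these equations have independent differentials along $X_d$. A linear relation can involve the equation for $y_j$ only if $y_j=0$. It therefore yields a relation among the gradients of $s_A,s_B,s_{J_1},\dots,s_{J_u}$, where $J_1\subset\dots\subset J_u$ are the tight sets. Consider the disjoint sets
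\[ A\setminus J_u,\quad B\setminus J_u,\quad J_u\setminus J_{u-1},\quad\dots,\quad J_2\setminus J_1,\quad J_1 \]
(just $A$ and $B$ if $u=0$). On each of them the sum of the squares of the coordinates of $w$ is at least $\eps_{d+1}$. Restricting the relation to these sets in turn shows that it is trivial.

Part (3): Since $\eps_3>\eps_2$, the vector $w$ remains non-zero on each of these sets after the indices $i$ and $l$ are deleted. So the same argument applies with $dw_i$ and $dw_l$ added.
\end{proof}

Consider the cubical complex $C=\partial[-1,1]^A\times\partial[-1,1]^B$, which is homeomorphic to $W$. We identify a cell of the cube $[-1,1]^{A\cup B}$ with its centre $c\in\{0,\pm1\}^{A\cup B}$ and put $J(c)=\{l;\ c_l=0\}$. Then $\dim c=|J(c)|$, and $c$ belongs to $C$ if and only if $J(c)$ contains neither $A$ nor $B$.

A \emph{flag} $\phi$ is a chain, possibly empty, of cells of $C$ of dimension greater than $d$. Its \emph{type} is the set of their dimensions. Let $F_\phi$ be the set of all $w\in Q_d$ such that, for each $c\in\phi$, the set $J(c)$ is tight and $w_l$ has the sign $c_l$ for $l\notin J(c)$. By Lemma~\ref{smooth}(1), the set $F_I\subset Q_d$ of Lemma~\ref{borel} is the disjoint union of the closed sets $F_\phi$ with $\phi$ of type $I$. Let $D_\phi$ be the smallest cell of $\phi$, regarded as a subcomplex of $C$, and let $D_\emptyset=C$. We write $D_\phi^{(d)}$ for the $d$-skeleton.

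\begin{lemma}\label{faces}\leavevmode
\begin{enumerate}
\item The components of $X_d^G$ are the sets $F_\phi\times\{0\}$ for the maximal flags $\phi$. Each is diffeomorphic to $S^d$ and has equivariant normal bundle $S^d\times V$.
\item There are isomorphisms $H^*(F_\phi)\cong H^*(D^{(d)}_\phi)$ that commute with the restriction maps belonging to inclusions of flags.
\item $X_d$ is a $G$-manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1): Let $\phi=(c_{d+1}<\dots<c_m)$ be maximal. On $F_\phi$ the coordinates in $J(c_{d+1})$ lie on the $d$-sphere of radius $\sqrt{\eps_{d+1}}$. For $j>d+1$ the coordinate in $J(c_j)\setminus J(c_{j-1})$ has square $2\eps_{j-1}$. The squares of the last two coordinates are determined by $s_A=s_B=1$ and are at least $2/3$. All signs outside $J(c_{d+1})$ are prescribed. Conversely, any such point lies in $Q_d$, because for $d<j\le m$ its $j$ smallest squares are those indexed by $J(c_j)$. So $F_\phi\cong S^d$. The fixed points are given by $y=0$, and the coordinates $y$ trivialize the normal bundle.

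Part (2): The closed orthants of $\R^{A\cup B}$ and their intersections are the sets
\[ O_c=\{w;\ w_l=0\text{ for }l\in J(c),\ c_lw_l\ge0\text{ for all }l\}. \]
We claim that $F_\phi\cap O_c$ and $D_\phi^{(d)}\cap O_c$ are both contractible if $c$ is a cell of $D^{(d)}_\phi$, and both empty otherwise. Then the covers of $F_\phi$ and $D_\phi^{(d)}$ by orthants have the same nerve, and (2) follows from the Mayer--Vietoris spectral sequence and its naturality.

If $O_c$ meets the relative interior of a cell $e$, then $c$ is a face of $e$. So a subcomplex of the cube meets $O_c$ exactly if it contains $c$, and the intersection is then star-shaped with centre $c$. This settles the claim for $D_\phi^{(d)}$.

If $w\in F_\phi\cap O_c$, then $s_{J(c)}(w)=0$, so $c$ is a cell of $C$ of dimension at most $d$. The sign conditions show that it is a face of every member of $\phi$. Conversely, let $c$ be a cell of $D_\phi^{(d)}$. Extend $\phi$ to a maximal flag $\phi'$ whose smallest member contains $c$. Then the sphere $F_{\phi'}\subset F_\phi$ meets $O_c$. Moreover, on $O_c$ the sign conditions for $F_\phi$ follow from the remaining conditions, and these are linear in the $w_l^2$. So squaring the coordinates maps $F_\phi\cap O_c$ homeomorphically onto a convex set.

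Part (3): By (2) the orbit space $Q_d=F_\emptyset$ is connected. Since there is a fixed point, $X_d$ is connected. The action is effective by (1).
\end{proof}

\begin{theorem}\label{order}
Let $k,d\ge1$ and $r\ge 2k+d$, and take $a=k+d$ and $b=r-k$. Then $H^*_G(X_d)$ has syzygy order $k$. For $\K=\C$ this holds over any field.
\end{theorem}

\begin{proof}
Note that $d<a\le b$ and $m=r+d$. Using cellular cochains, define a complex of $R$-modules $L^0\to\dots\to L^m$ by
\[ L^j=\bigoplus_{\alpha\in\N^r}\ \bigoplus_{\phi\text{ of type }\supp\alpha}C^j(D_\phi)\,t^\alpha, \]
where the variables act by restriction as in \eqref{HG}. By Lemmas~\ref{borel} and~\ref{faces}, $M=H^*_G(X_d)$ is the cohomology of the truncated complex $L^0\to\dots\to L^d$.

We first determine the modules $L^j$. For a cell $e$ of $C$ let $\Sigma_e$ be the Stanley--Reisner ring of the order complex of the poset $\{c\in C;\ c\ge e\}$. This complex is the cone over the barycentric subdivision of the link of $e$, which is a join of two boundaries of simplices. So $\Sigma_e$ is Cohen--Macaulay by Reisner's theorem. Let $\theta_i$ be the sum of the variables belonging to $i$-cells. Each maximal chain has exactly one cell of each dimension from $\dim e$ to $m$. Hence the $\theta_i$ with $\dim e\le i\le m$ form a system of parameters, and $\Sigma_e$ is free over the polynomial ring they generate.

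We now select ranks, as in \cite{S}. Let $\Sigma'_e\subset\Sigma_e$ be the span of the monomials involving only cells of dimension greater than $d$. It is a direct summand of $\Sigma_e$ over the ring generated by the $\theta_i$ with $i>d$, hence free over that ring. Its monomials correspond to the pairs $(\alpha,\phi)$ with $\phi$ of type $\supp\alpha$ and $e\subset D_\phi$. Thus $L^j=\bigoplus_{\dim e=j}\Sigma'_e$, with $t_i$ acting as $\theta_i$. We obtain:
\begin{equation}\label{Lj}
\begin{aligned}
&\text{$L^j$ is free over $R$ for $j\le d+1$;}\\
&\text{$L^j$ is a free module over $R/(t_{d+1},\dots,t_{j-1})$ for $j>d+1$.}
\end{aligned}
\end{equation}
So $\depth L^j=m-j+1$ and $\hdim L^j=j-d-1$ for $d<j\le m$.

For $\phi\ne\emptyset$ the complex $D_\phi$ is a cube. Hence for $j>0$ only $\alpha=0$ contributes to $H^j(L)$, and
\begin{equation}\label{HL}
H^j(L)\cong H^j(S^a\times S^b)\qquad(j>0).
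\end{equation}
These modules have finite length, they vanish for $0<j<a$, and $H^a(L)\ne0$. Put $N^j=\coker(L^{j-1}\to L^j)$. Then $M\cong H^0(L)\oplus N^d$, and there is an exact sequence
\[ 0\to H^0(L)\to L^0\to\dots\to L^d\to N^d\to0 \]
with $L^0,\dots,L^d$ free. So $H^0(L)$ is a $k$-th syzygy if $N^d$ is, and it suffices to show that $N^d$ has syzygy order $k$.

Consider for $d\le j<m$ the sequence
\begin{equation}\label{ses}
0\to N^j\to L^{j+1}\to N^{j+1}\to0 .
\end{equation}
By \eqref{HL} it is exact for $j<a$, and it is exact for all these $j$ after localization at a prime $\pp\ne\mm$. Since $N^m_\pp=0$, descending induction and \eqref{Lj} give $\hdim N^j_\pp\le j-d$. Thus $N^d_\pp$ is free.

On the other hand, $N^a$ contains $H^a(L)$ and so has depth $0$. Let $d\le j<a$, and assume $\depth N^{j+1}=a-j-1$. This is less than $\depth L^{j+1}=m-j$, so \eqref{ses} gives $\depth N^j=a-j$. We arrive at $\depth N^d=a-d=k<r$, and \eqref{depth} completes the proof.
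\end{proof}

Next we trade fixed spheres for isolated fixed points.

\begin{proposition}\label{isolated}
Let $G$ be a torus or a $2$-torus of rank $r\ge2$, and let $X$ be a $G$-manifold. Let $F\cong S^\delta$ be a component of $X^G$ with equivariant normal bundle $F\times V$. Then there is a $G$-manifold $X'$ of the same dimension whose fixed point set consists of $X^G\setminus F$ and $2r$ isolated points, and such that $H_G^*(X')$ and $H^*_G(X)$ are isomorphic up to free summands.
\end{proposition}

\begin{proof}
Let $P$ be the projective space of $\K\oplus V$, let $\gamma$ be its tautological bundle, and let $Y\to P$ be the sphere bundle of $\R\oplus\gamma$. The group acts trivially on the fibre over $[1:0]$, and it has two fixed points in the fibre over each of the other $r$ fixed points of $P$. The part $U$ of $Y$ over an invariant closed disc around $[1:0]$ is equivariantly diffeomorphic to $S^\delta\times D(V)$. We identify it with a tubular neighbourhood of $F$ in $X$. Let $X^\circ$ and $Y^\circ$ be the complements of its interior in $X$ and $Y$, and put $X'=X^\circ\cup_{\partial U}Y^\circ$. Since $\partial U$ is connected, this is a $G$-manifold, and its fixed point set is as claimed.

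The complement of the disc in $P$ retracts equivariantly onto the projective space $P(V)$. The maps from $H_G^*(P)$ to $H^*_G(P(V))$ and to $H^*_G([1:0])$ are surjections of free $R$-modules. By the Leray--Hirsch theorem, applied to $1$ and the Thom class of $\gamma$, the maps from $H^*_G(Y)$ to $H^*_G(Y^\circ)$ and to $H^*_G(U)$ are surjections of free modules too. In particular they split.

Now let $Z=X\cup_UY=X'\cup U$. The Mayer--Vietoris sequence shows that $H^*_G(Z)$ is the direct sum of $H^*_G(X)$ and a free module. The composition
\[ H^*_G(Y,Y^\circ)\cong H^*_G(Z,X')\to H^*_G(Z)\to H^*_G(Y) \]
is a split injection of free modules. So $H^*_G(Z,X')\to H^*_G(Z)$ is a split injection, and $H^*_G(Z)$ is also the direct sum of $H^*_G(X')$ and a free module.
\end{proof}

The analogue of Proposition~\ref{lowdim} for odd primes fails as badly as Theorem~\ref{AFP} permits.

\begin{theorem}\label{odd}
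Let $p$ be an odd prime, $k\ge1$ and $r\ge2k+1$. There is a $(\Z_p)^r$-manifold of dimension $2r$ whose equivariant cohomology has syzygy order $k$. Its fixed point set is finite.
\end{theorem}

\begin{proof}
Take $\K=\C$, $\kk=\F_p$, $a=k+1$ and $b=r-k$, so that $m=r+1$. We use both $X_1$ and $X_2$ for these values of $a$ and $b$. The manifold $X_1$ carries an action of $T=(S^1)^r$, and $H^*_T(X_1)$ has syzygy order $k$ over $R=\F_p[t_2,\dots,t_m]$ by Theorem~\ref{order}. The manifold $X_2$ has dimension $2r$, and $T'=(S^1)^{r-1}$ acts on its coordinates $y_3,\dots,y_m$. Order the set $A\cup B$, and put
\[ \zeta_J=w_i+\sqrt{-1}\,w_l\quad\text{for }J=\{i<l\},\qquad h=\prod_{|J|=2}\zeta_J, \]
\begin{equation}
X=\{(x,y_2)\in X_2\times\C;\ y_2^{\,p}=h(x)\}.
\end{equation}
The group $\Gamma=\Z_p\times T'$ acts on $X$, its first factor by rotating $y_2$.

For $|J|=2$ let $U_J\subset X_2$ be given by $s_J\le\eps_2$, and let $Z_J\subset U_J$ be given by $s_J=0$. On $U_J$ we have $w_l^2\ge\eps_3-\eps_2>\eps_2$ for all $l\notin J$. So the $U_J$ are disjoint. Also, for $J'\neq J$ the real or the imaginary part of $\zeta_{J'}$ has no zero on $U_J$. Hence $h/\zeta_J$ has a smooth, nowhere vanishing, $T'$-invariant $p$-th root on $U_J$. By Lemma~\ref{smooth}(3) and the equivariant Ehresmann theorem, there is a $T'$-equivariant diffeomorphism $U_J\cong Z_J\times D^2$ whose second component is $\zeta_J$. It follows that $0$ is a regular value of $h$, so that $X$ is a closed orientable manifold of dimension $2r$. It also follows that the part $X^-$ of $X$ over $\bigcup_JU_J$ is equivariantly diffeomorphic to $Z\times D^2$, where $Z=\bigcup_JZ_J$. Here $T'$ acts on $Z$, and $\Z_p$ rotates $D^2$.

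Let $X^+$ be the part of $X$ over $Q_1\subset Q_2$. Then $X=X^+\cup X^-$, and $X^0=X^+\cap X^-\cong Z\times S^1$ is the part over $F_{\{2\}}$. Here and below the $F_I$ are the subsets of $Q_1$ from Lemma~\ref{borel}. The coordinate $y_2$ has no zero on $X^+$. So $\Z_p$ acts freely there, with quotient the part of $X_2$ over $Q_1$, and the Euler class $t_2$ vanishes in $H^*_\Gamma(X^+)$. Lemma~\ref{borel}, applied to $f_3,\dots,f_m$ on $Q_1$ and on $F_{\{2\}}$, gives
\[ H^*_\Gamma(X^+)\cong\bigoplus_{\alpha_2=0}H^*(F_{\supp\alpha})t^\alpha,\qquad
H^*_\Gamma(X^0)\cong\bigoplus_{\alpha_2=0}H^*(F_{\supp\alpha\cup\{2\}})t^\alpha, \]
compatibly with restriction. Furthermore $H^*_{\Z_p}(D^2)=H^*(B\Z_p)$ is free over $\F_p[t_2]$, and its restriction to $H^*_{\Z_p}(S^1)$ is reduction modulo $t_2$. By the K\"unneth theorem we may therefore identify $H^*_\Gamma(X^-)\to H^*_\Gamma(X^0)$, as a map of $R$-modules, with the evaluation
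\[ H^*_\Gamma(X^0)\otimes\F_p[t_2]\xrightarrow{\,t_2=0\,}H^*_\Gamma(X^0). \]
This map is surjective. So the Mayer--Vietoris sequence exhibits $H^*_\Gamma(X)$ as the fibre product of $H^*_\Gamma(X^+)$ and $H^*_\Gamma(X^-)$ over $H^*_\Gamma(X^0)$, that is,
\[ H^*_\Gamma(X)\cong H^*_\Gamma(X^+)\oplus\bigoplus_{j\ge1}H^*_\Gamma(X^0)\,t_2^j, \]
where $t_2$ sends $x\in H^*_\Gamma(X^+)$ to $(x|_{X^0})\,t_2$. The right hand side is the module \eqref{HG} for $X_1$. Hence $H^*_\Gamma(X)\cong H^*_T(X_1)$ as graded $R$-modules.

Finally we restrict the action to $G=(\Z_p)^r\subset\Gamma$. As $H^*(BG)\to H^*(\Gamma/G)$ is surjective, the Leray--Hirsch theorem applies to $X_G\to X_\Gamma$. So $H^*_G(X)$ is a direct sum of $2^{r-1}$ shifted copies of $H^*_\Gamma(X)$ and has syzygy order $k$. Being torsion-free and non-zero, it forces $X^G\ne\emptyset$. Together with $H^0_G(X)=\F_p$ this shows that $X$ is connected. The action is effective, since there are points at which all $y_j$ are non-zero. A faithful real representation of $G$ of dimension $2r$ has no trivial summand, so the fixed points are isolated.
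\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
Let $X$ be an $n$-dimensional $G$-manifold such that $H_G^*(X)$ has syzygy order $k\ge1$. By the localization theorem there is a fixed point. Its tangent representation is faithful, so $n\ge\delta r$. For tori and $2$-tori, equality is excluded by Proposition~\ref{lowdim}. If $\delta=2$ and the fixed point is isolated, then $n$ is even. The conditions on $r$ are those of Proposition~\ref{rank}. So all stated conditions are necessary.

Conversely, let $r\ge2k+1$. Theorem~\ref{order} with $d=1$ gives orientable examples of dimension $r+1$ for $2$-tori and $2r+1$ for tori. In the first case we may apply Proposition~\ref{isolated} to each fixed circle in turn, by Lemma~\ref{faces}(1), and obtain an example of dimension $r+1$ with finite fixed point set. For tori and $r\ge2k+2$ we take $d=2$ and treat the fixed $2$-spheres in the same way. This gives an example of dimension $2r+2$ with finite fixed point set. For odd $p$ we have Theorem~\ref{odd}.

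Thus the least admissible dimension is realized in every case. To raise it by $j\ge1$, multiply with $S^j$, on which $G$ acts trivially. To raise it by $\delta j$ and keep the fixed point set finite, multiply with the unit sphere in $\R\oplus\chi^{\oplus j}$, where $\chi$ is a coordinate character, of real dimension $\delta$. Either operation replaces the equivariant cohomology by the sum of two shifted copies, and so preserves the syzygy order.
\end{proof}

\begin{example}
(1) For $a=b=3$ and $\K=\R$, the space $X_1$ is an orientable $6$-manifold with an action of $(\Z_2)^5$ whose equivariant cohomology is reflexive but not free. No $2$-torus has such an action in lower dimension. The smallest real big polygon space with this property has dimension~$8$.

(2) Let $r=3$, and consider $G$-manifolds with finitely many fixed points. For $G=(S^1)^3$, torsion-free equivariant cohomology is free, whatever the dimension. This fails for $(\Z_2)^3$ in every dimension $n\ge4$, and for $(\Z_p)^3$ with $p$ odd in every even dimension $n\ge6$. For tori with finitely many fixed points the first failure occurs for $r=4$ and $n=10$.
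\end{example}

\end{document}
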